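\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mis}{\mathsf{m}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SD}{\mathcal{S}_D}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cut}{\mathrm{Cut}}
\newcommand{\MCP}{\mathrm{MCP}}
\DeclareMathOperator{\tr}{Tr}
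\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}

\title[Optimal Bakry-\'Emery comparison]{Optimal Bakry-\'Emery comparison in sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best upper bound for the logarithmic derivative of the sub-Riemannian distortion coefficient, under any convex condition on the curvature and the weight along a geodesic. For every non-Riemannian Young diagram it is strictly stronger than the Bakry-\'Emery comparison theorems of Barilari and Rizzi. One Ricci bound for each column of the diagram suffices, and fewer never do. By the same method, every complete $3$-Sasakian manifold of dimension $4d+3$ satisfies the sharp $\MCP(0,4d+9)$ and has sub-Riemannian diameter at most $\pi$, with no curvature assumption. The last statement answers a question of Rizzi and Silveira.
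\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Geometry enters the Brunn-Minkowski and Borell-Brascamp-Lieb inequalities through the \emph{distortion coefficient}
\[
\beta_t(x,y)=\limsup_{r\to0}\frac{\mis(Z_t(x,\mathcal B_r(y)))}{\mis(\mathcal B_r(y))},\qquad t\in[0,1].
\]
Here $\mis$ is a reference measure, and $Z_t(x,\mathcal B_r(y))$ consists of the points reached at time $t$ by minimizing geodesics from $x$ to the ball $\mathcal B_r(y)$. On a weighted Riemannian $n$-manifold, the Bakry-\'Emery bound $\Ric^N_\mis\ge (N-1)K$ gives
\begin{equation}\label{eq:riem}
\beta_t(x,y)\ge t\left(\frac{\sin(t\sqrt K\,d(x,y))}{\sin(\sqrt K\,d(x,y))}\right)^{N-1},
\end{equation}
see \cite{WW}. This estimate is sharp, it needs a single curvature bound, and the weight only adds $N-n$ to the exponent.

Barilari and Rizzi \cite{BR} extended \eqref{eq:riem} to sub-Riemannian manifolds, using linear quadratic (LQ) optimal control problems as models. Their Bakry-\'Emery estimates need one Ricci bound for each superbox of the Young diagram of the geodesic, and the weight multiplies the exponent by $N/n$. In this paper we determine the optimal estimate and the least number of curvature bounds. We also remove the curvature hypothesis from the main application of \cite{BR}. Numbered references to \cite{BR} are to its arXiv version.

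\subsection{Curvature conditions}

Let $(M,\distr,g)$ be a complete sub-Riemannian manifold of dimension $n$ and rank $k\ge2$, with a smooth positive measure $\mis$. We call a non-constant minimizing geodesic $\gamma:[0,1]\to M$ from $x$ to $y$ \emph{regular} if $y\notin\cut(x)$ and $\gamma$ is ample and equiregular. These are the standing assumptions of \cite{BR}. The definitions are recalled in Appendix~\ref{s:app}.

A regular geodesic has a Young diagram $D$ with $n$ boxes. We label its rows by $a=0,\dots,k-1$, and the boxes of row $a$ by $ai$, with $1\le i\le n_a$. The number of columns is $m=\max_a n_a$. Along $\gamma$ there are a canonical frame $X_{ai}(t)$, a symmetric curvature matrix $R(t)$, and the geodesic volume derivative $\rho(t)=\frac{d}{dt}\log\mis(\{X_{ai}(t)\})$.

By Lemma~\ref{l:motion}, we can and always do choose the frame so that row $0$ is a single box, also denoted $0$, with $X_0$ proportional to $\dot\gamma$ and $R(t)e_0=0$. Here $\{e_{ai}\}$ is the standard basis of $\R^n$. We use the empty entry $R_{00}$ to record the weight.

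\begin{definition}
Fix $\nu>0$. The \emph{weighted curvature} of $\gamma$ is
\[
S^\nu(t)=R(t)+q(t)\,e_0e_0^*,\qquad q=-\dot\rho-\rho^2/\nu .
\]
It belongs to the vector space $\SD$ of symmetric matrices that are normal in the sense of Zelenko and Li and have $e_0$ as an eigenvector. A \emph{curvature condition} is a non-empty convex set $\K\subset\SD$. The geodesic \emph{satisfies} $\K$ if, in some canonical frame, $S^\nu(t)\in\K$ for all $t\in[0,1]$.
\end{definition}

Let $B$ be the orthogonal projection of $\R^n$ onto the span of the vectors $e_{a1}$. For $N>n$, the Bakry-\'Emery curvature of \cite{BR} is
\begin{equation}\label{eq:RN}
R^N=R-\Big(\frac{\dot\rho}{k}+\frac{n}{N-n}\frac{\rho^2}{k^2}\Big)B=R+\frac qkB,\qquad\text{where }\ \nu=\frac{k(N-n)}{n}.
\end{equation}
It depends linearly on $S^\nu$. Lower bounds on $R^N$, or on its partial traces, are therefore curvature conditions.

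\subsection{The model problems}

A \emph{trajectory} is an $H^1$ curve $z$ in $\R^n$ with $\dot z_{a,i+1}=z_{ai}$ for all $i<n_a$. We write this as $\dot z=Az+u$, where $u\in\ran B$ is the \emph{control}, with components $u_a=\dot z_{a1}$. Set
\[
|u|_\nu^2=\nu u_0^2+\sum_{a\ne0}u_a^2 .
\]
An LQ model minimizes over one trajectory at a time. Our models minimize over families of trajectories, which are coupled through the curvature condition.

\begin{definition}
A \emph{test family} on $[0,t]$ is a finite or countable family of trajectories $z^j$, with $z^j(0)=0$ and $\sum_j\|u^j\|_{L^2}^2<\infty$, whose \emph{covariance} $\Sigma(s)=\sum_jz^j(s)z^j(s)^*$ satisfies $\Sigma(t)=B$. The \emph{model function} of $\K$ is
\begin{equation}\label{eq:Phi}
\Phi_\K(t)=\inf\int_0^t\Big(\sum_j|u^j(s)|_\nu^2-\inf_{S\in\K}\tr\big(S\,\Sigma(s)\big)\Big)\,ds\ \in[-\infty,+\infty],
\end{equation}
where the outer infimum is over all test families on $[0,t]$.
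\end{definition}

\subsection{Optimal comparison results}

Our main result is the following.

\begin{theorem}\label{t:main}
Fix a Young diagram $D$, a number $\nu>0$ and a curvature condition $\K$.
\begin{itemize}
\item[(i)] Every regular geodesic with diagram $D$ that satisfies $\K$ obeys
\[
\frac{d}{dt}\log\beta_t(x,y)\le\frac1t+\Phi_\K(t),\qquad\forall t\in(0,1].
\]
\item[(ii)] If at least one such geodesic exists, then
\[
\sup\ \frac{d}{dt}\Big|_{t=1}\log\beta_t(x,y)=1+\Phi_\K(1).
\]
The supremum is over all such geodesics, in all complete sub-Riemannian manifolds with a smooth measure.
\end{itemize}
\end{theorem}

If $\f=\frac12d_{SR}^2(x,\cdot)$ and $\Delta_\mis$ is the sub-Laplacian, then by \cite[Thm.~21]{BR}
\begin{equation}\label{eq:lap}
t\frac{d}{dt}\log\beta_t(x,y)=\Delta_\mis\f(\gamma(t)).
\end{equation}
Thus $1+\Phi_\K(1)$ is the best constant in the sub-Laplacian comparison theorem. As in \cite{BR}, the hypothesis concerns one geodesic, and optimality is meant within this class. We do not have a closed formula for $\Phi_\K$ in general, but each test family gives an explicit estimate.

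Let $\beta^{D,Q}_t$ be the distortion coefficient of the LQ model with diagram $D$ and potential $Q$ (see Section~\ref{s:LQ}). The conclusion of \cite[Thms.~13 and 15]{BR} is $\frac{d}{dt}\log\beta_t\le\frac Nn\frac{d}{dt}\log\beta^{D,Q}_t$. Outside the Riemannian case, Theorem~\ref{t:main} improves it for all values of the parameters.

\begin{theorem}\label{t:strict}
Let $k<n<N$, and let $\nu$ be as in \eqref{eq:RN}. Let $Q$ be a symmetric matrix whose LQ model has no conjugate time in $(0,1]$, and let $\K$ be the condition $R^N\ge\frac NnQ$. If $Q$ is diagonal and constant on superboxes, $\K$ may instead be the weaker condition obtained by tracing this inequality over each superbox. Then
\[
\frac1t+\Phi_\K(t)<\frac Nn\,\frac{d}{dt}\log\beta^{D,Q}_t,\qquad\forall t\in(0,1].
\]
\end{theorem}

The gain can be large. Let $\mathcal N=\sum_an_a^2$ be the geodesic dimension. For $R^N\ge0$, the estimate of \cite{BR} is $\beta_t\ge t^{\mathcal NN/n}$. In fact the weight adds at most $N-n$ to the exponent, as in \eqref{eq:riem}.

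\begin{theorem}\label{t:add}
Suppose that $R^N\ge0$ along a regular geodesic, and set
\[
E=\mathcal N+\frac{N-n}{n}\sum_{a}\Big(1+\frac12\log n_a\Big).
\]
Then $\beta_t(x,y)/t^E$ is non-increasing on $(0,1]$. In particular $\beta_t(x,y)\ge t^{\mathcal N+N-n}$.
\end{theorem}

In rank two, for instance, the coefficient of $N-n$ in the exponent drops from $((n-1)^2+1)/n$ to $(2+\frac12\log(n-1))/n$.

\subsection{Ricci-type comparison results}

A diagram with $m$ columns has up to $m(m+1)/2$ superboxes. The next result shows that one can also take traces across rows of different lengths. For $\kappa\in\R^\ell$, let $\beta^\kappa_t$ be the LQ coefficient of one row of length $\ell$, with $Q=\diag(\kappa)$.

\begin{theorem}\label{t:ricci}
Let $\gamma$ be a regular geodesic and $\nu>0$. Partition the rows $a\neq0$ into groups $G$, where $G$ has $r_G$ rows of maximal length $\ell_G$. Choose $\theta_G\ge0$ with $\sum_G\theta_G=1$, and set $N_G=r_G+\theta_G\nu$. Suppose that, for some $\kappa_G\in\R^{\ell_G}$,
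\[
\sum_{a\in G,\ n_a\ge i}R_{ai,ai}(t)+\delta_{i1}\theta_G\,q(t)\ge N_G\,\kappa_{G,i}
\]
for all $G$, $i\le\ell_G$ and $t\in[0,1]$. Then the coefficients $\beta_t^{\kappa_G}$ are well defined, and
\[
\frac{\beta_t(x,y)}{t\prod_G(\beta^{\kappa_G}_t)^{N_G}}\quad\text{is non-increasing on }(0,1].
\]
\end{theorem}

With a single group, the hypothesis is that the trace of $S^\nu$ over the $i$-th column is at least $(k-1+\nu)\kappa_i$, for $i=1,\dots,m$. It gives $\beta_t\ge t(\beta_t^\kappa)^{k-1+\nu}$. For $m=1$ and $\nu=N-n$ this is exactly \eqref{eq:riem}. The number $m$ of bounds cannot be lowered.

\begin{theorem}\label{t:min}
If $\K\subset\SD$ is defined by fewer than $m$ affine inequalities, then $\Phi_\K\equiv+\infty$. Hence $\Delta_\mis\f(y)$ is unbounded above on the class of regular geodesics satisfying $\K$, unless that class is empty.
\end{theorem}

\subsection{Sasakian and \texorpdfstring{$3$}{3}-Sasakian manifolds}

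On an ideal sub-Riemannian manifold, the bound $\beta_t\ge t^{N}$ off the cut locus is equivalent to the measure contraction property $\MCP(0,N)$ \cite[Thm.~9]{BR-int}. Complete Sasakian and $3$-Sasakian structures are ideal.

For Sasakian manifolds we use the normalization of \cite[Sec.~6.1]{BR}. In the next statement, $\nabla$ and $\Ric$ refer to the Tanaka-Webster connection.

\begin{theorem}\label{t:sas}
Let $M$ be a complete Sasakian manifold of dimension $2d+1$, with measure $\mis=e^{-\psi}\mathrm{vol}_g$. Suppose that, for some $\nu>0$ and all $X\in\distr$,
\[
\Ric(X,X)+\nabla^2\psi(X,X)-\frac{(X\psi)^2}{\nu}-\frac{((JX)\psi)^2}{2(d+1)}\ge0 .
\]
Then $(M,d_{SR},\mis)$ satisfies $\MCP(0,2d+\nu+22)$.
\end{theorem}

The constant $22$ is not optimal, but no exponent below $2d+3$ is possible.

For $3$-Sasakian manifolds, \cite[Thm.~20]{BR} proves $\MCP(0,4d+9)$ assuming that $\Sec(X\wedge Y)\ge-9$ for horizontal $X$ and $Y\in\mathrm{span}\{\phi_1X,\phi_2X,\phi_3X\}$. Rizzi and Silveira \cite{RS} proved that the sub-Riemannian diameter is at most $\pi$ if $d>1$, or if the same curvatures are at least $-1$. They asked whether the bound always holds. We show that neither result needs a hypothesis.

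\begin{theorem}\label{t:3sas}
Let $M$ be any complete $3$-Sasakian manifold of dimension $4d+3$, $d\ge1$, with its Riemannian measure.
\begin{itemize}
\item[(i)] For $y\notin\cut(x)$, the function $\beta_t(x,y)/t^{4d+9}$ is non-increasing on $(0,1]$. Hence $M$ satisfies $\MCP(0,4d+9)$. The exponent is optimal.
\item[(ii)] The sub-Riemannian diameter of $M$ is at most $\pi$.
\end{itemize}
\end{theorem}

The quaternionic Hopf fibrations have diameter $\pi$, see \cite{RS}. Infinitely many $3$-Sasakian $7$-manifolds violate the earlier hypotheses (Remark~\ref{r:betti}).

\subsection{Related literature}

The canonical frame is due to Zelenko and Li \cite{ZL}. LQ models and the Ricci curvatures of superboxes were introduced in \cite{BR-conj}. The synthetic theory of Barilari, Mondino and Rizzi \cite{BMR} builds on \cite{BR}, and its comparison theorem also assumes a bound for every superbox. That work proves that compact fat structures satisfy $\MCP(0,N)$ for some $N$ depending on the structure. Rizzi and Zhang \cite{RZ} showed that this fails for general ideal structures of step two.

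For unweighted Sasakian manifolds, $\MCP(0,2d+3)$ was proved in \cite{AL,LLZ}, with a separate bound for each superbox. The closest precedent for Theorems~\ref{t:ricci} and \ref{t:sas} is due to Lee \cite{Lee}. He combined the Riccati inequalities of the two levels, and deduced from $\Ric\ge0$ alone the property $\MCP(0,N)$ for some $N$.

Sub-Laplacian comparison through test fields in the index form was developed for foliations in \cite{BGKT,BGRV}, under separate bounds on the blocks of the curvature. The idea of treating a weight as $\nu$ additional dimensions is classical, see \cite{Lott}. Our proof of optimality uses the standard compactness and separation proof of minimax theorems, cf.\ \cite{Fan}.

\subsection{Structure of the paper}

Section~\ref{s:LQ} collects facts on index forms. Theorems~\ref{t:main}--\ref{t:add} are proved in Section~\ref{s:comp}, and Theorems~\ref{t:ricci} and \ref{t:min} in Section~\ref{s:ricci}. Section~\ref{s:appl} contains the applications. The facts we need on canonical frames are in Appendix~\ref{s:app}.

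\section{Linear quadratic problems}\label{s:LQ}

The material in this section is classical, and we prove it in the form needed later. Let $S(t)$, $t\in[0,1]$, be a smooth curve of symmetric $n\times n$ matrices, and let $B_\nu=B+(\nu^{-1}-1)e_0e_0^*$. Consider the index form and the Hamiltonian system
\begin{equation}\label{eq:ham}
I^t_S(z)=\int_0^t\big(|u|_\nu^2-z^*Sz\big)ds,\qquad \dot p=-A^*p-Sz,\quad\dot z=B_\nu p+Az .
\end{equation}
If $(p,z)$ is a solution, then $z$ is a trajectory and
\begin{equation}\label{eq:bdry}
I_S^t(z)=p(t)^*z(t)-p(0)^*z(0).
\end{equation}

Let $(\sP,\sX)$ be the matrix solution with $\sP(0)=\one$ and $\sX(0)=0$. We call $S$ \emph{disconjugate} if $\sX$ is invertible on $(0,1]$. In that case $V=V_S=\sP\sX^{-1}$ is symmetric and solves
\[
\dot V+A^*V+VA+VB_\nu V+S=0 .
\]
The LQ models of \cite{BR} correspond to $\nu=1$ and constant $S=Q$. By \cite[Prop.~27]{BR}, $\beta_t^{D,Q}=\det\sX(t)/\det\sX(1)$, so that $\frac{d}{dt}\log\beta^{D,Q}_t=\tr(BV_Q(t))$.

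\begin{lemma}\label{l:index}
The curve $S$ is disconjugate if and only if $I^1_S(z)>0$ for every non-zero trajectory with $z(0)=z(1)=0$. In that case the following hold.
\begin{itemize}
\item[(a)] If $z(0)=0$, then $I_S^t(z)\ge z(t)^*V_S(t)z(t)$. Equality holds for $z=\sX c$, $c\in\R^n$.
\item[(b)] There are $c_0,C_0>0$ such that every trajectory satisfies
\[
I^1_S(z)+C_0\big(|z(0)|^2+|z(1)|^2\big)\ge c_0\|z\|^2,\qquad \|z\|^2:=\int_0^1\big(|u|_\nu^2+|z|^2\big)ds.
\]
\item[(c)] There is a smooth symmetric solution $W$, on the closed interval $[0,1]$, of
\[
\dot W+A^*W+WA+WB_\nu W+S=-\tfrac{c_0}2\one,\qquad W(0)=C_0\one .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be disconjugate. Along any trajectory, the Riccati equation gives
\[
\frac{d}{ds}(z^*Vz)=|u|_\nu^2-z^*Sz-|u-B_\nu Vz|_\nu^2 .
\]
Suppose $z(0)=0$. Integrate this identity along the trajectory from the origin with control $u1_{[\eps,t]}$, and let $\eps\to0$. By Fatou's lemma,
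\[
I_S^t(z)\ge z(t)^*V(t)z(t)+\int_0^t|u-B_\nu Vz|_\nu^2\,ds .
\]
Together with \eqref{eq:bdry}, this proves (a). If moreover $z(1)=0$ and $I_S^1(z)\le0$, then $\dot z=(A+B_\nu V)z$ on $(0,1]$, and so $z=0$.

Conversely, assume positivity and suppose $\sX(t)c=0$ for some $t\in(0,1]$. By \eqref{eq:bdry}, the trajectory $\sX c$, extended by zero after time $t$, has index zero. Hence it vanishes. Then $p=\sP c$ satisfies $\dot p=-A^*p$ and $Bp=0$ on $[0,t]$. Thus $p_{a1}=0$ and $p_{a,i+1}=-\dot p_{ai}$, which gives $c=0$.

If (b) fails, there are $z_j$ with $\|z_j\|=1$ and $I_S^1(z_j)+j(|z_j(0)|^2+|z_j(1)|^2)<1/j$. On trajectories, $\|\cdot\|$ is equivalent to the $H^1$ norm. A subsequence therefore converges weakly and uniformly to a trajectory $z$, with $\|z\|\le1$ and $z(0)=z(1)=0$. Since $I^1_S(z_j)=1-\int z_j^*(S+\one)z_j$, we get $\int z^*(S+\one)z\ge1$. So $z\ne0$ and $I_S^1(z)\le0$, a contradiction.

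For (c), let $(\tilde\sP,\tilde\sX)$ solve \eqref{eq:ham} with potential $S+\frac{c_0}2\one$ and initial value $(C_0\one,\one)$. Suppose $\tilde\sX(t)c=0$, and extend $z=\tilde\sX c$ by zero after time $t$. By \eqref{eq:bdry} and (b),
\[
0=I_S^1(z)-\frac{c_0}2\int_0^1|z|^2ds+C_0|z(0)|^2\ge\frac{c_0}2\|z\|^2,
\]
so $c=0$. We can then take $W=\tilde\sP\tilde\sX^{-1}$.
\end{proof}

By (a), for disconjugate $S$ we have
\begin{equation}\label{eq:min}
\tr(BV_S(t))=\min\Big\{\sum_jI_S^t(z^j)\ :\ (z^j)\text{ is a test family on }[0,t]\Big\}.
\end{equation}
The minimum is attained by the $k$ trajectories $z^a(s)=\sX(s)\sX(t)^{-1}e_{a1}$.

\section{Comparison of the distortion coefficient}\label{s:comp}

If $S$ takes values in $\SD$, the system \eqref{eq:ham} splits along $\R e_0\oplus e_0^\perp$. We mark the second block by $\perp$. The first block is the scalar equation $\nu\ddot\chi+S_{00}\chi=0$.

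\subsection{Proof of Theorem~\ref{t:main}(i)}

By \cite[Lemma~31]{BR}, the curvature $R$ of a regular geodesic is disconjugate for $\nu=1$, and $\frac{d}{dt}\log\beta_t=\tr(BV_R)+\rho$. Since $Re_0=0$, this reads
\begin{equation}\label{eq:beta}
\frac{d}{dt}\log\beta_t(x,y)=\frac1t+\tr(B^\perp V^\perp(t))+\rho(t).
\end{equation}
Let $S=S^\nu$. Its transverse block is $R^\perp$. The positive function $\chi(t)=\exp(\nu^{-1}\int_0^t\rho)$ solves $\nu\ddot\chi+q\chi=0$. Hence
\[
\sX_{00}(t)=\frac{\chi(t)}{\nu}\int_0^t\chi^{-2}ds>0,\qquad (V_S)_{00}=\nu\frac{\dot\sX_{00}}{\sX_{00}}>\nu\frac{\dot\chi}{\chi}=\rho .
\]
Thus $S^\nu$ is disconjugate. By \eqref{eq:min} and \eqref{eq:beta}, every test family on $[0,t]$ satisfies
\begin{equation}\label{eq:test}
\frac{d}{dt}\log\beta_t(x,y)\le\frac1t+\sum_jI^t_{S^\nu}(z^j)=\frac1t+\int_0^t\Big(\sum_j|u^j|_\nu^2-\tr(S^\nu\Sigma)\Big)ds .
\end{equation}
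Since $S^\nu(s)\in\K$, the claim follows. \qed

\subsection{Proof of Theorem~\ref{t:main}(ii)}

We first show that every disconjugate curve comes from a geodesic.

\begin{prop}\label{p:real}
Let $S:[0,1]\to\SD$ be smooth and disconjugate, and let $\delta>0$. There is a regular geodesic with diagram $D$, in a complete sub-Riemannian manifold with a smooth measure, such that $S^\nu=S$ and
\[
\frac{d}{dt}\Big|_{t=1}\log\beta_t(x,y)\ge1+\tr(BV_S(1))-\delta .
\]
\end{prop}

\begin{proof}
Extend $S$ smoothly to $\R$. The solution $W$ of Lemma~\ref{l:index}(c) is block diagonal, and it extends to a neighbourhood of $[0,1]$. In this proof $A,B,R,W$ denote the transverse blocks of $A,B,S,W$.

\emph{The structure.} On $\R\times\R^{n-1}$, with coordinates $(s,z)$, let $\mathsf T=\partial_s+(Az)\cdot\partial_z$. Declare orthonormal the $k$ vector fields
\[
e^{z^*R(s)z/2}\,\mathsf T,\qquad\partial_{z_{a1}}\quad(a\ne0).
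\]
We have $[\partial_{z_{ai}},\mathsf T]=\partial_{z_{a,i+1}}$ for $i<n_a$, and this bracket vanishes for $i=n_a$. So the distribution is bracket generating, and $\gamma(t)=(t,0)$ is ample and equiregular with diagram $D$.

In the dual coordinates $(\varpi,p)$, the Hamiltonian is
\begin{align*}
H&=\tfrac12e^{z^*R(s)z}(\varpi+p^*Az)^2+\tfrac12p^*Bp\\
&=\tfrac12\varpi^2+p^*Az+\tfrac12p^*Bp+\tfrac12z^*R(s)z+O\big(|(\varpi-1,p,z)|^3\big).
\end{align*}
Thus $\gamma$ has the normal lift $\varpi=1$, $p=0$. In the coordinate frame, the linearized flow along this lift is \eqref{eq:ham} with $\nu=1$ and potential $0\oplus R(t)$. This matrix is normal. Hence the coordinate frame is canonical, and $0\oplus R(t)$ is the curvature of $\gamma$. Since $S$ is disconjugate, $y=\gamma(1)$ is not conjugate to $x=\gamma(0)$.

\emph{Minimality.} Let $b(s,z)=s+\frac12z^*W(s)z$. Then
\[
2H(db)=1+z^*(\dot W+A^*W+WA+WBW+R)z+O(|z|^4)=1-\tfrac{c_0}2|z|^2+O(|z|^4).
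\]
For small $r$, on $M=(-r,1+r)\times\{|z|<r\}$ the horizontal gradient of $b$ has norm at most $1$, with equality only on the axis $z=0$. Multiply the metric by a smooth function that is at least $1$, equals $1$ near $\gamma([0,1])$, and grows fast enough to make $M$ complete. The gradient bound persists.

Since $b(y)-b(x)=1$, every horizontal curve from $x$ to $y$ that leaves the axis has length greater than $1$. So $\gamma$ is the unique minimizer. It is ample, hence not abnormal, and its endpoints are not conjugate. These properties imply $y\notin\cut(x)$ \cite[Thm.~11.8]{ABB}.

\emph{The measure.} Let $\tilde\chi$ solve $\nu\ddot\chi+S_{00}\chi=0$ with $\tilde\chi(0)=1$. For small $\eps>0$, the solution $\chi=\sX_{00}+\eps\tilde\chi$ is positive on $[0,1]$. Choose $\mis$ equal to $\chi(s)^\nu ds\,dz$ near $\gamma$. Then $\rho=\nu\dot\chi/\chi$ and $q=S_{00}$. As $\eps\to0$ we have $\rho(1)\to(V_S)_{00}(1)$, and we conclude by \eqref{eq:beta}.
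\end{proof}

We now exchange the two optimizations in \eqref{eq:Phi}. Let $\mathcal H$ be the Hilbert space of controls on $[0,1]$, with squared norm $\int|u|_\nu^2$. Let $E_s:\mathcal H\to\R^n$ send $u$ to $z(s)$, where $z(0)=0$.

A test family defines the operator $P=\sum_ju^j\otimes u^j$, and its covariance is $\Sigma_P(s)=E_sPE_s^*$. By the spectral theorem, these operators form the convex set
\[
\mathcal C=\{P\ge0\text{ of trace class on }\mathcal H\ :\ E_1PE_1^*=B\}.
\]
For smooth $S:[0,1]\to\K$, put
\[
\LL(P,S)=\sum_jI_S^1(z^j)=\tr P-\tr(PK_S),\qquad K_S=\int_0^1E_s^*S(s)E_s\,ds .
\]
This is affine in each variable, and $K_S$ is compact. Give the trace class its weak-$*$ topology as the dual of the compact operators. Then $\mathcal C$ is closed. On positive operators the trace is a supremum of continuous functions, so $\LL(\cdot,S)$ is lower semicontinuous on $\mathcal C$.

We claim that
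\begin{equation}\label{eq:infsup}
\Phi_\K(1)=\inf_{P\in\mathcal C}\ \sup_S\LL(P,S).
\end{equation}
Fix $P$, and let $(Q_i)$ be a dense sequence in $\K$. Since $\Sigma_P$ is continuous, for each $l$ a partition of unity gives a smooth $S:[0,1]\to\K$ with
\[
\tr(S\Sigma_P)\le\min_{i\le l}\tr(Q_i\Sigma_P)+1/l\qquad\text{on }[0,1].
\]
By monotone convergence, $\inf_S\int\tr(S\Sigma_P)=\int\inf_{Q\in\K}\tr(Q\Sigma_P)$. This proves \eqref{eq:infsup}.

Let $S_0$ be the weighted curvature of a regular geodesic satisfying $\K$. By part (i) and its proof, $\Phi_\K(1)>-\infty$ and $S_0$ is disconjugate. Lemma~\ref{l:index}(b) gives
\begin{equation}\label{eq:coerc}
\LL(P,S_0)\ge c_0\tr P-C_0k,\qquad\forall P\in\mathcal C.
\end{equation}
Fix a real number $c<\Phi_\K(1)$. By \eqref{eq:infsup}, the closed sets $\{P\in\mathcal C:\LL(P,S)\le c\}$ have empty intersection as $S$ varies. The one corresponding to $S_0$ is compact, by \eqref{eq:coerc} and the Banach-Alaoglu theorem. So there are $S_1,\dots,S_l$ with $\max_{0\le i\le l}\LL(P,S_i)>c$ for all $P\in\mathcal C$.

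Separate the convex set $\{(\LL(P,S_i))_{i}:P\in\mathcal C\}\subset\R^{l+1}$ from $(-\infty,c)^{l+1}$. This gives a convex combination $S$ of $S_0,\dots,S_l$ such that
\[
\LL(P,S)\ge c,\qquad\forall P\in\mathcal C.
\]
If $z(0)=z(1)=0$, any multiple of $z$ can be appended to a test family. It follows that $I_S^1(z)\ge0$ for such $z$. By Lemma~\ref{l:index}, the $\K$-valued curve $S_\eps=(1-\eps)S+\eps S_0$ is then disconjugate for $\eps\in(0,1)$. By \eqref{eq:min} and \eqref{eq:coerc},
\[
\tr(BV_{S_\eps}(1))=\min_{P\in\mathcal C}\LL(P,S_\eps)\ge(1-\eps)c-\eps C_0k .
\]
Apply Proposition~\ref{p:real} to $S_\eps$. Letting $\delta,\eps\to0$ and then $c\uparrow\Phi_\K(1)$ proves (ii). \qed

\subsection{Proof of Theorem~\ref{t:strict}}

Fix $t$. Let $z^0,\dots,z^{k-1}$ be the minimizers in \eqref{eq:min} for the LQ model, so that $z^a(t)=e_{a1}$. Put $Z=(Bz^0,\dots,Bz^{k-1})$ and $h=|Z|/\sqrt k$, using the Euclidean norm. The trajectories $(z^a)^\perp$, together with $he_0$, form a test family. For $S=R+qe_0e_0^*\in\K$, its covariance satisfies
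\begin{equation}\label{eq:cov}
\tr(S\Sigma)=\sum_a(z^a)^*\Big(R+\frac qkB\Big)z^a\ge\frac Nn\sum_a(z^a)^*Qz^a .
\end{equation}
The inequality also holds in the traced case. Indeed, $z^a$ is then supported in row $a$, its components depend only on $n_a$, and the block of $R$ belonging to one row is diagonal.

Since $\nu/k=N/n-1$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
\nu\dot h^2\le\Big(\frac Nn-1\Big)\sum_a|u^a|^2,\qquad \frac1t\le\int_0^t\sum_a(u^a_0)^2ds .
\end{equation}
Combining \eqref{eq:cov} and \eqref{eq:CS},
\[
\frac1t+\Phi_\K(t)\le\frac Nn\sum_a\int_0^t\big(|u^a|^2-(z^a)^*Qz^a\big)ds=\frac Nn\frac{d}{dt}\log\beta_t^{D,Q}.
\]

Suppose that equality holds. Equality in the second part of \eqref{eq:CS} gives $z^0_0(s)=s/t$, so $Z\ne0$ on $(0,t]$. Equality in the first part then forces $Z/|Z|$ to be constant. Hence $z^a_{a1}>0$ on $(0,t]$ for every $a$. Since $k<n$, some row has $n_a\ge2$. For that row $z^a_{a2}(t)=\int_0^tz^a_{a1}>0$, which contradicts $z^a(t)=e_{a1}$. \qed

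\subsection{Proof of Theorem~\ref{t:add}}

Let $p_\ell(s)=P^{(0,1)}_{\ell-1}(2s-1)$ be the Jacobi polynomial of degree $\ell-1$ for the measure $s\,ds$ on $[0,1]$. By \cite[(4.1.1), (4.21.7), Thms.~7.32.1 and 7.2]{Sz},
\[
p_\ell(1)=1,\qquad\dot p_\ell(1)=\ell^2-1,\qquad|p_\ell(s)|\le\ell,\qquad\sqrt s\,|p_\ell(s)|\le1 .
\]
The function $\varphi_\ell(s)=sp_\ell(s)$ is orthogonal in $L^2(0,1)$ to all polynomials of degree at most $\ell-2$, and in particular to $\ddot\varphi_\ell$. Setting $h_\ell(s)=\min(\ell s,\sqrt s)$, we obtain
\[
\int_0^1\dot\varphi_\ell^2=\varphi_\ell(1)\dot\varphi_\ell(1)=\ell^2,\qquad|\varphi_\ell|\le h_\ell,\qquad\int_0^1\dot h_\ell^2=1+\frac12\log\ell .
\]

For each $a$, let $z^a$ be the trajectory from the origin that is supported in row $a$ and has $z^a_{a1}(s)=\varphi_{n_a}(s/t)$. By orthogonality, $z^a(t)=e_{a1}$. Let $h(s)=(\frac1k\sum_ah_{n_a}(s/t)^2)^{1/2}$. The $z^a$ with $a\ne0$, together with $he_0$, form a test family.

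Since $q=kR^N_{00}\ge0$, we have
\[
\tr(S^\nu\Sigma)=\sum_a(z^a)^*Rz^a+qh^2\ge\sum_a(z^a)^*R^Nz^a\ge0 .
\]
By Cauchy-Schwarz, $t\int_0^t\dot h^2\le\frac1k\sum_a\int_0^1\dot h_{n_a}^2$. So \eqref{eq:test} gives
\[
t\frac{d}{dt}\log\beta_t\le1+\sum_{a\ne0}n_a^2+\frac\nu k\sum_a\Big(1+\frac12\log n_a\Big)=E .
\]
Finally $1+\frac12\log n_a\le n_a$ and $\sum_a n_a=n$, so $E\le\mathcal N+N-n$. \qed

\section{Ricci-type comparison}\label{s:ricci}

\subsection{Proof of Theorem~\ref{t:ricci}}

For each $G$, let $\zeta^G$ be a trajectory of the one-row system of length $\ell_G$, starting from the origin. Denote by $I_G^t$ the index form of the one-row LQ model with potential $\diag(\kappa_G)$.

For $a\in G$, let $z^a$ be supported in row $a$, with $z^a_{ai}=\zeta^G_i$ for $i\le n_a$. Let $z^0=he_0$, with $h=(\sum_G\theta_G(\zeta_1^G)^2)^{1/2}$. These are trajectories, and $\dot h^2\le\sum_G\theta_G(\dot\zeta^G_1)^2$. The block of $R$ belonging to one row is diagonal, so the hypothesis gives
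\begin{equation}\label{eq:groups}
\sum_aI^t_{S^\nu}(z^a)\le\sum_GN_G\,I_G^t(\zeta^G).
\end{equation}

First take $t=1$, one $\zeta^G$ non-zero with $\zeta^G(1)=0$, and the others zero. The left side of \eqref{eq:groups} is positive, since $S^\nu$ is disconjugate. By Lemma~\ref{l:index} each model is disconjugate, and so $\beta_t^{\kappa_G}$ is defined.

Next fix $t$, and let $\zeta^G$ minimize $I_G^t$ with $\zeta^G(t)=(1,0,\dots,0)$. Then $(z^a)$ is a test family, and $I_G^t(\zeta^G)=\frac{d}{dt}\log\beta_t^{\kappa_G}$. The theorem follows from \eqref{eq:test} and \eqref{eq:groups}. \qed

\subsection{Proof of Theorem~\ref{t:min}}

Let $a$ be a row of length $m$. The diagonal matrices supported in this row form an $m$-dimensional subspace of $\SD$. It therefore contains some $Z\ne0$ with $\K+\R Z=\K$.

Suppose that a test family has finite cost in \eqref{eq:Phi}. Then $\tr(Z\Sigma(s))=0$ for almost every $s$, and by continuity for every $s$. The $\ell^2$-valued functions $\zeta_i=(z^j_{ai})_j$ satisfy
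\[
\zeta_i(0)=0,\qquad\dot\zeta_{i+1}=\zeta_i,\qquad\sum_iZ_{ai,ai}|\zeta_i|^2=0 .
\]
Let $i_0$ be the first index with $Z_{ai_0,ai_0}\ne0$. Then $|\zeta_{i_0}|\le C\sum_{i>i_0}|\zeta_i|$, and Gr\"onwall's lemma gives $\zeta_i\equiv0$ for $i\ge i_0$. Differentiating, we find $\zeta_1\equiv0$. This contradicts $\Sigma(t)=B$. The last assertion follows from Theorem~\ref{t:main}(ii) and \eqref{eq:lap}. \qed

\begin{rmk}
A variant of the Ricci comparison, with the direction of motion removed, is stated without a detailed proof in \cite[Thm.~16]{BR}. Its hypothesis is also a curvature condition, so Theorem~\ref{t:main} gives the best conclusion available under it.

When row $0$ is the only row of length one, that statement omits the bound on this row. For a general measure the bound cannot be omitted. The remaining inequalities are invariant under translation by multiples of $Z=B-(k+1)e_0e_0^*$, whereas every test family has $\tr(Z\Sigma(t))=-1$. Hence $\Phi_\K\equiv+\infty$.
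\end{rmk}

\section{Applications}\label{s:appl}

In both applications only a trace of the curvature is known on a certain subspace. We therefore use test families whose covariance on that subspace is a multiple of the identity.

\subsection{Sasakian manifolds}

Every non-constant geodesic is ample and equiregular. Its diagram has one row of length two and $2d-1$ rows of length one. A unit-speed geodesic satisfies $\nabla_{\dot\gamma}\dot\gamma=h_0J\dot\gamma$ for a constant $h_0$. By \cite[Lemma~33]{BR}, which rests on \cite{ABR}, the trace of $R$ over the second column is zero, and its trace over the first column is $\Ric(\dot\gamma,\dot\gamma)+\frac{d+1}2h_0^2$. The same lemma gives
\[
q=\nabla^2\psi(\dot\gamma,\dot\gamma)+h_0\,(J\dot\gamma)\psi-(\dot\gamma\psi)^2/\nu .
\]

\subsubsection{Proof of Theorem~\ref{t:sas}}

For real $b$ we have $\frac{d+1}2h_0^2+h_0b\ge-\frac{b^2}{2(d+1)}$. Hence the trace of $S^\nu$ over the first column is non-negative. By homogeneity \cite[App.~A]{BR}, this holds for geodesics of any speed.

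Let $\omega<2.41$ be the first positive zero of the Bessel function $J_0$, and set $\varphi(s)=s\exp(i\omega\cos(\pi s^2))$. The substitution $r=s^2$ gives $\int_0^1\varphi=\frac12J_0(\omega)=0$, and
\[
\int_0^1|\dot\varphi|^2=1+2\pi^2\omega^2\int_0^1r^{3/2}\sin^2(\pi r)\,dr\le1+\pi^2\omega^2\sqrt{\frac16-\frac1{4\pi^2}}<23 .
\]
Here we used Cauchy-Schwarz, with $\int_0^1r\sin^2(\pi r)dr=\frac14$ and $\int_0^1r^2\sin^2(\pi r)dr=\frac16-\frac1{4\pi^2}$.

In each row of length one, including row $0$, take the trajectory $s/t$. In the long row take two trajectories, whose first components are the real and imaginary parts of $\varphi(s/t)$. This is a test family. Its covariance is block diagonal by rows, with $\Sigma_{a1,a1}=(s/t)^2$ for every $a$. Thus $\tr(S^\nu\Sigma)\ge0$, and \eqref{eq:test} gives
\[
t\frac{d}{dt}\log\beta_t\le1+\nu+(2d-2)+23=2d+\nu+22 .
\]
Integration gives $\beta_t\ge t^{2d+\nu+22}$. \qed

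\subsection{\texorpdfstring{$3$}{3}-Sasakian manifolds}

Here we do not use the canonical frame, in which the Ricci curvature of the second column depends on an individual sectional curvature \cite{RS}. Instead we compute the index form directly, with the Levi-Civita connection $\nabla$ of $g=\la\cdot,\cdot\ra$.

Let $(\phi_\alpha,\xi_\alpha,\eta_\alpha)$, $\alpha=1,2,3$, be the three Sasakian structures, with the conventions of \cite{Blair}. The distribution is $\distr=\bigcap_\alpha\ker\eta_\alpha$, each $\phi_\alpha$ is skew-symmetric, and
\begin{gather*}
\nabla_X\xi_\alpha=-\phi_\alpha X,\qquad(\nabla_X\phi_\alpha)Y=\la X,Y\ra\xi_\alpha-\eta_\alpha(Y)X,\\
R_g(X,Y)\xi_\alpha=\eta_\alpha(Y)X-\eta_\alpha(X)Y.
\end{gather*}
We have $\phi_1\xi_1=0$ and $\phi_1\xi_2=-\phi_2\xi_1=\xi_3$. On $\distr$ we have $\phi_1^2=-\one$ and $\phi_1\phi_2=-\phi_2\phi_1=\phi_3$. The same relations hold after cyclic permutations. We also use two classical identities, due respectively to Kashiwada (see \cite{Blair}) and to Tanno \cite{Tanno}:
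\begin{equation}\label{eq:traces}
\Ric_g=(4d+2)g,\qquad\sum_{\alpha=1}^3\Sec(X\wedge\phi_\alpha X)=3\quad\text{for }0\neq X\in\distr .
\end{equation}

\subsubsection{The index form}

Let $y\notin\cut(x)$, and let $\gamma:[0,1]\to M$ be the geodesic from $x$ to $y$. Put $T=\dot\gamma$ and $L=|T|>0$, and denote $\nabla_T$ by a prime.

Identifying covectors with vectors, the Hamiltonian is $\frac12|P|^2-\frac12\sum_\alpha\la P,\xi_\alpha\ra^2$. The extremal of $\gamma$ is thus $P=T+\sum_\alpha c_\alpha\xi_\alpha$, and it satisfies $P'=\sum_\alpha c_\alpha\phi_\alpha P$. It follows that the $c_\alpha$ are constant. After rotating the three structures by an element of $SO(3)$, there is $v\ge0$ such that
\[
P=T+\tfrac v2\xi_1,\qquad T'=v\phi_1T,\qquad\nabla\f(y)=P(1).
\]

Define $\W(Y)=R_g(Y,T,T,Y)-L^2|Y|^2+\la Y,T\ra^2$. The vectors $T,\xi_1,\xi_2,\xi_3$ lie in the kernel of this quadratic form. Call a continuous, piecewise smooth field $Y$ along $\gamma$ \emph{admissible} if $Y(0)=0$ and $\eta_\alpha(Y')=\la\phi_\alpha Y,T\ra$ for all $\alpha$.

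\begin{lemma}\label{l:hess}
If $Y$ is admissible, then $\nabla^2\f(Y(1),Y(1))\le I(Y)-\int_0^1\W(Y)dt$, where
\[
I(Y)=\int_0^1\Big(|Y'|^2-L^2|Y|^2+\la Y,T\ra^2+v\la Y,\phi_1Y'\ra+v\la Y,T\ra\eta_1(Y)\Big)dt .
\]
\end{lemma}

\begin{proof}
Choose a frame $X_i$ of $\distr$ near $\gamma$, and write $T=\sum u_iX_i$. Since $\eta_\alpha(\nabla_YX_i)=\la\phi_\alpha Y,X_i\ra$, admissibility means that $Y'-\sum u_i\nabla_YX_i$ is horizontal. Write it as $\sum\tilde u_iX_i$. The horizontal curves $\gamma_\eps$ issuing from $x$ with controls $u+\eps\tilde u$ then have variation field $Y$.

Let $Z=\nabla_\eps\partial_\eps\gamma_\eps|_{\eps=0}$. The second derivative at $\eps=0$ of the energy $\frac12\int|\dot\gamma_\eps|^2$ is
\begin{equation}\label{eq:second}
\int_0^1\big(|Y'|^2-R_g(Y,T,T,Y)+\la Z',T\ra\big)dt .
\end{equation}
Differentiating $\eta_1(\dot\gamma_\eps)=0$ gives $\partial_t\eta_1(\partial_\eps\gamma_\eps)+2\la\partial_\eps\gamma_\eps,\phi_1\dot\gamma_\eps\ra=0$. Differentiating again,
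\[
\partial_t\eta_1(Z)+2\la Z,\phi_1T\ra+2\la Y,\phi_1Y'\ra+2\la Y,T\ra\eta_1(Y)=0 .
\]
Add $v/2$ times this identity to the integrand of \eqref{eq:second}. The terms containing $Z$ sum to $\partial_t\la Z,P\ra$. So \eqref{eq:second} equals $I(Y)-\int\W(Y)+d\f(Z(1))$.

Finally, $\f(\gamma_\eps(1))$ is at most the energy of $\gamma_\eps$, with equality at $\eps=0$. Its second derivative there is $\nabla^2\f(Y(1),Y(1))+d\f(Z(1))$.
\end{proof}

From now on $e_0=T/L$ and $e_\alpha=\phi_\alpha e_0$. These fields satisfy
\[
e_0'=ve_1,\quad e_1'=L\xi_1-ve_0,\quad e_2'=L\xi_2-ve_3,\quad e_3'=L\xi_3+ve_2,\quad\xi_\alpha'=-Le_\alpha .
\]
The orthogonal complement $\mathcal E$ of these seven fields is horizontal, parallel and $\phi_1$-invariant, of rank $4d-4$. By \eqref{eq:traces},
\begin{equation}\label{eq:W}
\W(e_1)+\W(e_2)+\W(e_3)=0,\qquad\tr\W|_{\mathcal E}=0 .
\end{equation}

For $w=w_1+iw_2\in\mathbb C$, write $w\cdot e_2=w_1e_2+w_2e_3$ and $w\cdot\xi_2=w_1\xi_2+w_2\xi_3$. On both planes $\phi_1$ acts as multiplication by $i$. We use the real scalar product on $\mathbb C$.

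\begin{lemma}\label{l:fields}
Let $F:[0,1]\to\R$ and $G:[0,1]\to\mathbb C$ be $C^1$, piecewise smooth, and zero at both endpoints. Let $f=\dot F$ and $w=\dot G$, and assume $f(0)=w(0)=0$. Then the fields
\[
Y^\parallel_F=vFe_0+fe_1-2LF\xi_1,\qquad Y^\perp_G=w\cdot e_2-2LG\cdot\xi_2
\]
are admissible, and
\begin{align*}
I(Y_F^\parallel)&=\int_0^1\big(\dot f^2-(v^2+4L^2)f^2\big)dt,\\
I(Y^\perp_G)&=\int_0^1\Big(\big|\dot w-\tfrac32ivw\big|^2-\big(\tfrac{v^2}4+4L^2\big)|w|^2+4L^2v\la w,iG\ra\Big)dt .
\end{align*}
\end{lemma}

\begin{proof}
We compute
\begin{align*}
(Y_F^\parallel)'&=\big(\dot f+(v^2+2L^2)F\big)e_1-Lf\xi_1,\\
(Y^\perp_G)'&=(\dot w-ivw+2L^2G)\cdot e_2-Lw\cdot\xi_2 .
\end{align*}
In both cases $\eta_\alpha(Y')=-L\la Y,e_\alpha\ra$, which is admissibility. The integrands of $I$ are, respectively,
\begin{gather*}
\dot f^2+(v^2+4L^2)\dot fF,\\
|\dot w-ivw|^2-v\la iw,\dot w-ivw\ra+4L^2\la\dot w-ivw,G\ra .
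\end{gather*}
Complete the square in the second one, and integrate $\dot fF$ and $\la\dot w,G\ra$ by parts.
\end{proof}

We need families for which the terms $\W(Y)$ cancel by \eqref{eq:W}. The main one comes from a closed plane curve $G$, made of two circular arcs and traversed with speed $|f|$.

\begin{lemma}\label{l:lens}
Let $F$ be smooth and as in Lemma~\ref{l:fields}. Suppose that $f$ has exactly one zero $t_0$ in $(0,1)$, and set $a=|F(t_0)|$. Then there is $G$ as in Lemma~\ref{l:fields} with $|w|=|f|$, such that the three fields $Y_F^\parallel,Y_G^\perp,Y_{iG}^\perp$ satisfy $\sum\W(Y)\equiv0$ and
\begin{equation}\label{eq:lens}
\sum I(Y)=\int_0^1\Big(3\dot f^2-12L^2f^2+v^2\big(8f^4-12|f|^3+3f^2\big)\Big)dt+8L^2\Big(a-\frac{\sin 2av}{2v}\Big).
\end{equation}
For $v=0$ the last term is read as zero.
\end{lemma}

\begin{proof}
Let $\tau(t)=\int_0^t|f|$, so that $\tau(t_0)=a$ and $\tau(1)=2a$. Let $\Gamma(r)=\int_0^re^{2ivs}ds$, and define
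\[
G=\Gamma(\tau)\quad\text{on }[0,t_0],\qquad G=\Gamma(a)-\Gamma(\tau-a)\quad\text{on }[t_0,1].
\]
Then $G(0)=G(1)=0$, and $G$ is $C^1$ because $f(t_0)=0$. On each piece $w=|f|e^{i\vartheta}$, with $\dot\vartheta=2v|f|$. Hence
\[
\big|\dot w-\tfrac32ivw\big|^2-\tfrac{v^2}4|w|^2=\dot f^2+v^2f^2\big(4f^2-6|f|+2\big).
\]
Since $\la\Gamma(a),i\Gamma(a)\ra=0$, the two pieces contribute equally to $\int\la w,iG\ra$. Therefore
\[
v\int_0^1\la w,iG\ra dt=2v\int_0^a\la\dot\Gamma,i\Gamma\ra dr=\int_0^a(1-\cos2vr)dr=a-\frac{\sin2av}{2v}.
\]
Now \eqref{eq:lens} follows from Lemma~\ref{l:fields}. The vectors $fe_1$, $w\cdot e_2$, $iw\cdot e_2$ are orthogonal and have the same length, so $\sum\W(Y)=0$ by \eqref{eq:W}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:3sas}(i)}

The $\xi_\alpha$ are unit Killing fields, so $\Delta_\mis\f$ is the trace of $\nabla^2\f$ over $\distr$. We estimate it at $y$ on three orthogonal subspaces.

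First, $\f(\gamma(t))=L^2t^2/2$ and $\la P,T'\ra=0$. Hence $\nabla^2\f(e_0,e_0)=1$.

Second, let $U_j$ be an orthonormal frame of $\mathcal E$ with $U_j'=\frac v2\phi_1U_j$. The fields $tU_j$ are admissible, and $I(tU_j)=1-\frac13(L^2+\frac{v^2}4)$. By Lemma~\ref{l:hess} and \eqref{eq:W}, the trace of $\nabla^2\f$ over $\mathcal E$ is at most $4d-4$.

Third, apply Lemma~\ref{l:lens} to $F=t^3-t^2$. Here $f(1)=1$, so at $t=1$ the three fields form an orthonormal basis of $\mathrm{span}\{e_1,e_2,e_3\}$. We have $a=4/27$ and
\[
\int_0^1\dot f^2=4,\qquad\int_0^1f^2=\frac2{15},\qquad\int_0^1|f|^3=\frac{226}{2835},\qquad\int_0^1f^4=\frac2{35}.
\]
Since $1-\frac{\sin r}{r}\le1+\frac1\pi<\frac43$ for $r>0$, formula \eqref{eq:lens} gives
\[
\sum I(Y)\le12-\frac85L^2-\frac{94}{945}v^2+\frac{128}{81}L^2=12-\frac{8}{405}L^2-\frac{94}{945}v^2\le12 .
\]

Adding the three estimates, $\Delta_\mis\f\le4d+9$ outside $\cut(x)$. The structure is ideal, so $\gamma(t)\notin\cut(x)$ for $t\in(0,1]$. Monotonicity now follows from \eqref{eq:lap}. The exponent is optimal because $\beta_t$ has order $t^{\mathcal N}$ as $t\to0$, with $\mathcal N=4d+9$ \cite[Sec.~5.3]{BR}. \qed

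\subsubsection{Proof of Theorem~\ref{t:3sas}(ii)}

Suppose that the diameter exceeds $\pi$. Since $\cut(x)$ is nowhere dense, there are $x$ and $y\notin\cut(x)$ with $L=d_{SR}(x,y)>\pi$. By Lemma~\ref{l:hess}, any finite family of admissible fields with $Y(1)=0$ and $\sum\W(Y)\equiv0$ satisfies $\sum I(Y)\ge0$. We contradict this in two ranges of $v$.

\emph{The case $3v^2\le16\pi^2$.} Let $F=1-\cos2\pi t$ and $G=e^{ivt/2}F$. Take the four fields
\[
Y^\parallel_{\mathrm{Re}\,G},\qquad Y^\parallel_{\mathrm{Im}\,G},\qquad Y_G^\perp,\qquad Y^\perp_{iG}.
\]
They vanish at both endpoints, and $\sum\W(Y)=|w|^2\sum_\alpha\W(e_\alpha)=0$. By Lemma~\ref{l:fields},
\begin{align*}
\sum I(Y)&=\int_0^1\big(3|\dot w-ivw|^2-12L^2|w|^2+8L^2v\la w,iG\ra\big)dt\\
&=\int_0^1\Big(3\big(\ddot F+\tfrac{v^2}4F\big)^2-12L^2\dot F^2+L^2v^2F^2\Big)dt\\
&=(\pi^2-L^2)\Big(24\pi^2-\frac32v^2\Big)+\frac3{32}v^2\big(3v^2-16\pi^2\big)<0 .
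\end{align*}
The last equality uses $\int F^2=\frac32$, $\int\dot F^2=2\pi^2$ and $\int\ddot F^2=8\pi^4$.

\emph{The case $3v^2\ge16\pi^2$.} Apply Lemma~\ref{l:lens} with $f=\sin2\pi t$. The three fields vanish at both endpoints. We have $a=1/\pi$, $\int|f|^3=\frac4{3\pi}$ and $\int f^4=\frac38$. Since $4/v\le\sqrt3/\pi$, formula \eqref{eq:lens} gives
\[
\sum I(Y)\le6\pi^2-\Big(6-\frac{8+\sqrt3}\pi\Big)L^2-\Big(\frac{16}\pi-\frac92\Big)v^2 .
\]
Both coefficients in parentheses are positive. Inserting $L^2\ge\pi^2$ and $v^2\ge16\pi^2/3$,
\[
\sum I(Y)\le\pi\Big(8+\sqrt3+24\pi-\frac{256}3\Big)<0,
\]
because $8+\sqrt3+24\pi<85.2$ and $256/3>85.3$. \qed

\begin{rmk}\label{r:betti}
By \eqref{eq:traces}, the hypothesis of \cite[Thm.~20]{BR} confines $\Sec(X\wedge\phi_1X)$ to $[-9,21]$ for $X\in\distr$. The curvature tensor of a Sasakian manifold is recovered from its $\phi$-sectional curvatures by polarization \cite[Ch.~7]{Blair}, and the components involving $\xi_2,\xi_3$ are fixed. So that hypothesis gives a universal bound on all sectional curvatures in dimension $7$.

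The Riemannian diameter is at most $\pi$, so Gromov's theorem \cite{Gromov} then bounds the Betti numbers. However, compact $3$-Sasakian $7$-manifolds can have any second Betti number \cite{BGMR}. Those with large $b_2$ are covered by neither \cite[Thm.~20]{BR} nor the diameter bounds of \cite{RS}.
\end{rmk}

\appendix

\section{Canonical frames and the direction of motion}\label{s:app}

We recall what we use from \cite{ZL} and \cite[App.~A]{BR}. The set $\cut(x)$ is the complement of the open dense set on which $d^2_{SR}(x,\cdot)$ is smooth.

Let $\mathsf T$ be a horizontal extension of $\dot\gamma$. Let $\mathcal F^i_t\subset T_{\gamma(t)}M$ be spanned by the fields $(\mathrm{ad}\,\mathsf T)^jY$, with $Y$ horizontal and $j<i$. The geodesic is \emph{equiregular} if each $\dim\mathcal F^i_t$ is constant in $t$. It is \emph{ample} if these spaces exhaust $T_{\gamma(t)}M$. The $i$-th column of its Young diagram has $\dim\mathcal F_t^i-\dim\mathcal F_t^{i-1}$ boxes. Rows of equal length form a \emph{level}, and the columns of a level are its \emph{superboxes}.

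Along the normal lift of such a geodesic there is a Darboux frame $\{E_{ai},F_{ai}\}$, with $E_{ai}$ vertical, in which the linearized Hamiltonian flow is \eqref{eq:ham} with $\nu=1$ and a \emph{normal} potential $R(t)$. Any frame with these properties is called canonical, and $X_{ai}$ is the projection of $F_{ai}$ to $M$. Canonical frames differ exactly by constant orthogonal transformations of the rows within each level.

Normality is a system of linear conditions, listed in \cite[Def.~A.5]{BR}. We only use the following consequences:
\begin{itemize}
\item diagonal matrices are normal;
\item $R_{ai,aj}=0$ for $i\ne j$;
\item $R_{ai,b1}=0$ if $n_b=1$ and $i\le n_a-2$.
\end{itemize}

The next fact is known, cf.\ \cite[Sec.~1.5]{BR}. We include a proof for completeness.

\begin{lemma}\label{l:motion}
There is a canonical frame in which $\dot\gamma$ is a constant multiple of $X_{a1}$, for some row $a$ of length one, and $R(t)e_{a1}=0$.
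\end{lemma}

\begin{proof}
Let $\mathfrak e$ be the Euler vector field of $T^*M$. Since $H$ is quadratic on fibers, both $\vec H$ and $\mathfrak e+t\vec H$ solve the linearized flow. Let $(p,z)$ and $(w,0)$ be the components of $\vec H$ and $\mathfrak e$ in a canonical frame. Then $z$ represents $\dot\gamma$, and
\[
\dot p=-A^*p-Rz,\qquad\dot z=Bp+Az,\qquad\dot w=-p-A^*w,\qquad z=Bw .
\]
The ranges of $A$ and $B$ are orthogonal, so $Az=0$. Hence $z$ is supported in the rows of length one. On these rows $\dot z=p$ and $\dot z=\dot w=-p$. So $p$ vanishes there, and $z$ is constant.

On a row $a$ of length $\ell\ge2$ we have $p_{a1}=w_{a1}=0$. By normality, $(Rz)_{ai}=0$ for $i\le\ell-2$. The first equation then gives $p_{ai}=0$ for $i\le\ell-1$. The third gives $w_{ai}=0$ for $i\le\ell$, and finally $p_{a\ell}=0$.

Thus $p=0$ and $Rz=0$. A constant orthogonal transformation of the level of length one brings $z$ onto a coordinate axis.
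\end{proof}

\end{document}
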